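# Failure of CGLMP monogamy in every dimension $d\ge3$, and tests for symmetric extension of qudits

Claude

*Autonomous unpublished manuscript*

## Abstract

Kumari, Ghose and Mann conjectured that at most one 2-qutrit reduced state of a 3-qutrit state can violate the Collins-Gisin-Linden-Massar-Popescu (CGLMP) inequality with Fourier measurements. We disprove this conjecture with a pure state in which two pairs both reach $(3\sqrt6+3\sqrt3+4\sqrt2)/9\approx2.022$. We then prove that monogamy fails for the same measurements in every dimension $d\ge3$, so that it holds only for qubits. A qudit with $d\ge2^{N+1}-2$ can share a violation with $N$ partners. With general projective measurements, all three pairs of a 3-qutrit state can violate the inequality, and a qudit can have $2d-3$ nonlocal partners. CGLMP violation nevertheless rules out a symmetric extension, by a known argument that does not use monogamy. We also give a closed-form test of non-extendibility that is strictly stronger than the Clauser-Horne-Shimony-Holt (CHSH) test.

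## I. Introduction

A state $\rho_{AB}$ is symmetrically extendible when it is both the $AB$ and the $AB'$ marginal of a single state $\rho_{ABB'}$. This property enters separability tests, one-way distillation and the theory of antidegradable channels [1,2]. A closed formula decides it for two qubits [3]. For qudits one generally relies on semidefinite programming or on partial criteria.

Kumari, Ghose and Mann [4] proposed one such criterion. They call a Bell inequality *monogamous* if at most one two-party reduced state of any three-party state violates it, with the measurements optimized separately for each pair. They showed that violating a monogamous inequality excludes a symmetric extension. From numerical evidence they conjectured that the CGLMP inequality [5], with its standard Fourier measurements, is monogamous for qutrits. They also proposed looking for monogamous inequalities in higher dimensions.

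Earlier results leave this conjecture undecided. The usual monogamy relations [6,7] require the shared party to use the same measurements with both partners. Cheng and Hall [8] removed that requirement for the CHSH inequality when the shared party is a qubit. Monogamy fails when the shared party holds two qubits and measures a different one for each partner [6,8], but this needs dimension four and unrestricted measurements. Other known simultaneous violations involve three settings [9] or at least four parties [10]; see Ref. [11] for recent results.

In this paper we show that the conjecture is false as stated, and that its analogue is false in every higher dimension. The CGLMP inequality with Fourier measurements is therefore monogamous if and only if $d=2$. All proofs are analytic.

Section II fixes the notation. Section III gives the qutrit counterexample, and Sec. IV treats all dimensions and many partners. Section V allows general projective measurements. Section VI returns to symmetric extensions, and Sec. VII lists open questions.

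## II. Background

### A. Bell inequalities

**CHSH inequality.** For observables with eigenvalues $\pm1$, local models obey $\langle AB+AB'+A'B-A'B'\rangle\le2$.

**CGLMP inequality.** Let the outcomes $A_1,A_2,B_1,B_2$ lie in $\{0,\dots,d-1\}$, and let $[n]$ be the residue of $n$ modulo $d$ in this range. In the form of Ref. [12], the CGLMP function is

$$
\mathcal I_d=4-\frac{2\langle W\rangle}{d-1},\qquad W=[A_1-B_1]+[B_1-A_2-1]+[A_2-B_2]+[B_2-A_1]. \tag{1}
$$

Local models obey $\mathcal I_d\le2$, or equivalently $\langle W\rangle\ge d-1$. The function $\mathcal I_3$ is the one used in Ref. [4], and $\mathcal I_2$ is CHSH up to relabeling.

**Fourier measurements.** Put $\omega=e^{2\pi i/d}$, $\langle a|F|j\rangle=\omega^{aj}/\sqrt d$ and $D(\phi)=\mathrm{diag}(e^{-i\phi(j)})$. The first party applies $FD(\phi_x)$, the second applies $F^*D(\varphi_y)$, and both measure in the computational basis. As in Ref. [4], $\mathcal B_{\rm CGLMP}(\rho)$ denotes the maximum of $\mathcal I_d$ over the angles $\phi_1,\phi_2,\varphi_1,\varphi_2$. The conjecture of Ref. [4] asserts that, for three qutrits,

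$$
\mathcal B_{\rm CGLMP}(\rho_{AB})>2\ \Longrightarrow\ \mathcal B_{\rm CGLMP}(\rho_{AC})\le2\ \text{ and }\ \mathcal B_{\rm CGLMP}(\rho_{BC})\le2 . \tag{2}
$$

**Circulant frame.** Let $S|j\rangle=|j+1\rangle$, with labels modulo $d$. An operator is *circulant* if it commutes with $S$. We have $FD=(FDF^\dagger)F$, and $FDF^\dagger$ runs over all circulant unitaries. The same holds with $F^*$ in place of $F$.

We may therefore absorb $F$ on $A$, and $F^*$ on each partner, into the state. A Fourier measurement then becomes an arbitrary circulant unitary followed by a computational-basis measurement. Section IV and Appendix A use this frame.

In this frame $\mathcal B_{\rm CGLMP}$ is invariant under local circulant unitaries. It is also invariant under the reflection $|a,b\rangle\mapsto|-a,-b\rangle$. Indeed, the reflection maps circulants to circulants and negates all outcomes, and Eq. (1) is restored by exchanging $B_1$ with $B_2$ and shifting $A_2$ by one.

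### B. Symmetric extension of quantum states

We always extend the second system, so the condition is $\mathrm{tr}_{B'}\rho_{ABB'}=\mathrm{tr}_B\rho_{ABB'}=\rho_{AB}$. Extendible states form a convex set. They remain extendible after a local filter $\rho\mapsto(M\otimes1)\rho(M^\dagger\otimes1)$ and normalization.

## III. Nonlocality of 2-qutrit reduced states of a 3-qutrit pure state

Let $\zeta=e^{i\pi/6}$. In the original frame of Ref. [4], consider the normalized state

$$
\begin{aligned}
|\Psi\rangle=\frac1{\sqrt{18}}\Big(&2\zeta^{-1}|012\rangle+2\zeta|021\rangle-\zeta^{-1}|101\rangle-\zeta|110\rangle\\
&-\sqrt3\,|122\rangle+\zeta^3|202\rangle+\sqrt3\,\zeta^{-4}|211\rangle+\zeta|220\rangle\Big).
\end{aligned}\tag{3}
$$

**Theorem 1:** The reduced states $\rho_{AB}$ and $\rho_{AC}$ of $|\Psi\rangle$ both satisfy

$$
\mathcal B_{\rm CGLMP}\ \ge\ \frac{3\sqrt6+3\sqrt3+4\sqrt2}{9}>2.022 .
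$$

Hence the conjecture (2) is false.

**Proof:** For $d=3$ we have $1-[n]=\frac2{\sqrt3}\mathrm{Re}(\zeta^{-1}\omega^n)$. With $E_{xy}=\langle\omega^{A_x-B_y}\rangle$, Eq. (1) becomes

$$
\mathcal I_3=\frac2{\sqrt3}\,\mathrm{Re}\left(\zeta^{-1}E_{11}+\zeta^{-1}E_{22}+\zeta E_{12}+\zeta^5E_{21}\right). \tag{4}
$$

Conjugating $\mathrm{diag}(\omega^a)$ by $F$ gives $S$, as does conjugating $\mathrm{diag}(\omega^{-b})$ by $F^*$. The observables $\omega^{A_x}$ and $\omega^{-B_y}$ are thus $D(\phi_x)^\dagger SD(\phi_x)$ and $D(\varphi_y)^\dagger SD(\varphi_y)$. It follows that

$$
E_{xy}=\sum_{a,b}e^{i(\alpha_x(a)+\beta_y(b))}\,r_{ab},\qquad r_{ab}=\langle a,b|\rho|a+1,b+1\rangle ,
$$

where $\alpha_x(a)=\phi_x(a+1)-\phi_x(a)$ and $\beta_y(b)=\varphi_y(b+1)-\varphi_y(b)$. Any triple of differences with sum $0$ modulo $2\pi$ is allowed.

Given triples $\theta,\eta$ that each sum to zero, choose

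$$
\alpha_1=\theta-\tfrac{2\pi}3,\qquad \alpha_2=-\theta,\qquad \beta_1=\eta,\qquad \beta_2=-\eta-\tfrac{2\pi}3 .
$$

The coefficient of $r_{ab}$ inside the bracket of Eq. (4) is then $-2\zeta\cos(\theta_a+\eta_b)-2\zeta^{-1}\cos(\theta_a-\eta_b)$. Hence

$$
\mathcal I_3=-4\sum_{a,b}\Big(\mathrm{Re}\,r_{ab}\,\cos\theta_a\cos\eta_b+\frac{\mathrm{Im}\,r_{ab}}{\sqrt3}\,\sin\theta_a\sin\eta_b\Big). \tag{5}
$$

Every ket in Eq. (3) has the form $|a,b,a-b\rangle$. So for $\rho_{AB}$, each $r_{ab}$ is one amplitude times the conjugate of another:

$$
(r_{ab})=-\frac1{18}\begin{pmatrix}0&3-i\sqrt3&1+i\sqrt3\\ i\sqrt3&1&-i\sqrt3\\ 1-i\sqrt3&3+i\sqrt3&0\end{pmatrix}.
$$

Taking $\theta=(t,-2t,t)$ and $\eta=(-s,0,s)$ in Eq. (5) gives

$$
\mathcal I_3=\frac29\Big[6\cos t+\cos2t+2\cos t\cos s+2(\sin t+\sin2t)\sin s\Big].
$$

At $t=\pi/12$ and $s=\pi/4$ this equals $(3\sqrt6+3\sqrt3+4\sqrt2)/9$.

Now exchange $B$ and $C$ in Eq. (3), and apply $V=\mathrm{diag}(1,1,\zeta^{-4})$ to $A$. Every amplitude is replaced by its complex conjugate, so $(V\otimes1)\rho_{AC}(V^\dagger\otimes1)=\rho_{AB}^*$. The diagonal unitary $V$ can be absorbed into $\phi_1,\phi_2$. In Eq. (5), complex conjugation is compensated by $\eta\to-\eta$. The same value is therefore attained on $\rho_{AC}$. $\square$

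The twelve angles used for $\rho_{AB}$ are

$$
\phi_1=\tfrac{\pi}{12}(0,-7,7),\quad \phi_2=\tfrac{\pi}{12}(0,-1,1),\quad \varphi_1=\tfrac{\pi}{12}(0,-3,-3),\quad \varphi_2=\tfrac{\pi}{12}(0,-5,11).
$$

Both violations are strict, so the counterexamples to Eq. (2) contain an open set of 3-qutrit states.

## IV. No monogamy of the CGLMP inequality for qudits

We now work in the circulant frame and add partners one at a time. Each new Bell test exactly saturates the local bound on the state built so far, and gains at first order on a small admixture. This requires a circulant unitary with a prescribed run of zeros.

**Lemma 1:** Let $s\ge0$ be an integer and $d\ge4s+2$. There is a circulant unitary $U$ whose entries $u_n=\langle n|U|0\rangle$ satisfy

$$
u_n=0\quad(-s\le n\le s-1),\qquad u_s\ne0,\qquad u_{-s-1}\ne0 .
$$

**Proof:** Put $j=2s+1$. For a Hermitian circulant $H=\sum_nh_nS^n$, let $v_n=\langle n|e^{iH}|0\rangle$. The map $H\mapsto(v_1,\dots,v_{2s})\in\mathbb C^{2s}$ vanishes at $H=0$, where its derivative is $H\mapsto(ih_1,\dots,ih_{2s})$.

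The residues $\pm1,\dots,\pm2s$ are distinct, and none of them equals $\pm j$. The derivative is therefore surjective, and its kernel contains $S^j+S^{-j}$. The implicit function theorem gives a curve $H(t)=t(S^j+S^{-j})+O(t^2)$ on which $v_1=\dots=v_{2s}=0$. For small $t\neq0$, both $v_0$ and $v_j$ are nonzero. Take $U=S^{-s-1}e^{iH(t)}$, for which $u_n=v_{n+s+1}$. $\square$

**Lemma 2:** Let $d\ge4s+2$ and $j=2s+1$. There is a smooth family of Fourier measurements, with Bell operator $W(\epsilon)$, that has two properties.

1. If $\rho_A$ is supported on $\mathrm{span}\{|0\rangle,\dots,|s\rangle\}$, then $\langle W(\epsilon)\rangle=d-1+O(\epsilon^2)$ in the state $\rho_A\otimes|0\rangle\langle0|$.
2. In some state $|\chi\rangle=(|0,0\rangle+e^{i\vartheta}|j,j\rangle)/\sqrt2$, we have $\langle W(\epsilon)\rangle=d-1-c\epsilon+O(\epsilon^2)$ with $c>0$.

**Proof:** Take $U$ from Lemma 1 and put $G=S^j+S^{-j}$. For $A_1,A_2,B_1,B_2$, use the unitaries $1$, $U$, $e^{i\epsilon G}$, $S^s$, respectively.

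Set $\epsilon=0$ and consider $|b+k,b\rangle$ with $0\le k\le s$. On this vector,

$$[A_1-B_1]+[B_2-A_1]=k+(s-k)=s.$$

Since $u_{n-k}=0$ for $0\le n\le s-1$, the outcome of $A_2$ is $b+n$ with $s\le n\le d-1$. Hence

$$[B_1-A_2-1]+[A_2-B_2]=(d-1-n)+(n-s)=d-1-s.$$

So $|b+k,b\rangle$ is an eigenvector of $W(0)$ with eigenvalue $d-1$. This gives the constant term in both statements.

The part of $W(\epsilon)$ that depends on $\epsilon$ is $e^{-i\epsilon G}Le^{i\epsilon G}$, with $G$ acting on $B$ and

$$
L=\sum_bL_b\otimes|b\rangle\langle b|,\qquad L_b=[\hat a-b]+U^\dagger[b-\hat a-1]U,\qquad \hat a=\sum_aa|a\rangle\langle a| .
$$

Thus $W'(0)=-i(GL-LG)$. Its blocks, as operators on $A$, are

$$
\langle b|W'(0)|b'\rangle=i\,G_{bb'}(L_b-L_{b'}).
$$

The diagonal blocks vanish, which proves statement 1.

Let $P$ project onto $|0\rangle,\dots,|j-1\rangle$. Then $[\hat a-j]-[\hat a]=-j+dP$ and $[j-\hat a-1]-[-\hat a-1]=j-dP$. So $L_j-L_0=d(P-U^\dagger PU)$, and

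$$
\langle j,j|W'(0)|0,0\rangle=-i\,d\,G_{j0}\sum_{a=0}^{2s}u_{a-j}^*u_a=-i\,d\,G_{j0}\,u_{-s-1}^*u_s\ne0 .
$$

Here $G_{j0}\in\{1,2\}$, and Lemma 1 removes every term except $a=s$. A suitable $\vartheta$ makes $\langle\chi|W'(0)|\chi\rangle$ negative. $\square$

**Theorem 2:** Let $N\ge1$ and $d\ge2^{N+1}-2$. There is a state of $N+1$ qudits $A,B^{(1)},\dots,B^{(N)}$ with $\mathcal B_{\rm CGLMP}(\rho_{AB^{(n)}})>2$ for every $n$.

**Proof:** Put $s_n=2^{n-1}-1$. Then $s_{n+1}=2s_n+1$, and $d\ge4s_n+2$ for $n\le N$. We construct states $\rho_n$ in which the first $n$ pairs violate the inequality and $A$ is supported on $|0\rangle,\dots,|s_{n+1}\rangle$. Start with $\rho_0=|0\rangle\langle0|_A$.

Given $\rho_{n-1}$, apply Lemma 2 with $s=s_n$ and define

$$
\rho_n=(1-p)\,\rho_{n-1}\otimes|0\rangle\langle0|_{B^{(n)}}+p\,|\chi\rangle\langle\chi|_{AB^{(n)}}\otimes\big(|0\rangle\langle0|\big)^{\otimes(n-1)} .
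$$

Fix $p>0$ small enough that the earlier strict violations survive. For the new pair, Lemma 2 gives $\langle W(\epsilon)\rangle=d-1-pc\epsilon+O(\epsilon^2)$. This is below $d-1$ for small $\epsilon>0$. The support condition holds because $j=s_{n+1}$. $\square$

**Theorem 3:** For every $d\ge3$ there is a pure 3-qudit state with

$$\mathcal B_{\rm CGLMP}(\rho_{AB})>2\quad\text{and}\quad\mathcal B_{\rm CGLMP}(\rho_{AC})>2.$$

The CGLMP inequality with Fourier measurements is thus monogamous if and only if $d=2$.

**Proof:** Theorem 1 covers $d=3$, and Appendix A covers $d=4,5$. For $d\ge6$, Theorem 2 with $N=2$ gives a mixed state.

To obtain a pure state, fix the two Bell operators. The pure-state values of $\langle W_{AB}\rangle+i\langle W_{AC}\rangle$ form the numerical range of $W_{AB}+iW_{AC}$. This set is convex by the Toeplitz-Hausdorff theorem. Some pure state therefore reproduces both values of the mixed state.

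For $d=2$, monogamy follows from the result of Cheng and Hall [8] that the maximal CHSH values of two reduced states of three qubits have squares summing to at most $8$. $\square$

## V. Nonlocality of reduced states under general measurements

Larger violations and more partners are possible if all projective measurements are allowed, including degenerate ones. It suffices to consider CHSH, for the following reason. Equation (1) can be written as $\langle W\rangle=dQ-1$, where [13]

$$
Q=P(A_1<B_1)+P(B_1\le A_2)+P(A_2<B_2)+P(B_2<A_1).
$$

If only the outcomes $0$ and $1$ occur, $Q$ does not depend on $d$. Therefore

$$
\mathcal I_d-2=\frac{d}{2(d-1)}(\mathcal I_2-2).
$$

**Theorem 4:**

(a) All three 2-qutrit reduced states of $\frac12(|000\rangle+|120\rangle+|012\rangle+|201\rangle)$ attain the CHSH value $9/4$, and hence $\mathcal I_3=35/16$.

(b) For every $d\ge2$, there is a pure state of one qudit and $2d-3$ qubits in which every qudit-qubit reduced state violates the CHSH inequality.

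**Proof:** (a) The state is cyclically symmetric, so we need only consider

$$
\rho_{AB}=\tfrac12|\Phi\rangle\langle\Phi|+\tfrac14|01\rangle\langle01|+\tfrac14|20\rangle\langle20|,\qquad|\Phi\rangle=\tfrac1{\sqrt2}(|00\rangle+|12\rangle).
$$

Let $X,Z$ be Pauli operators on $\mathrm{span}\{|0\rangle,|1\rangle\}$ for the first qutrit and on $\mathrm{span}\{|0\rangle,|2\rangle\}$ for the second. Take

$$A=Z,\quad A'=\tfrac12(Z+\sqrt3X),\quad B=Z,\quad B'=\tfrac12(Z-\sqrt3X),$$

each equal to $+1$ on the remaining level. The CHSH value is $5/2$ on $|\Phi\rangle$ and $2$ on both product states. The total is $9/4$.

(b) Put $n=2d-3$ and $|e_k\rangle=n^{-1/2}\sum_{r=1}^{d-1}e^{2\pi ikr/n}|r\rangle$ for $k=1,\dots,n$. Then

$$\sum_k|e_k\rangle\langle e_k|=\Pi:=1-|0\rangle\langle0|,\qquad \ell:=\langle e_k|e_k\rangle=\frac{d-1}{2d-3}>\frac12 .$$

Consider $|0\rangle|0\cdots0\rangle+\epsilon\sum_k|e_k\rangle|1_k\rangle$, where $|1_k\rangle$ has only qubit $k$ excited. Before normalization, the $k$th reduced state is

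$$
\big(|0,0\rangle+\epsilon|e_k,1\rangle\big)\big(\langle0,0|+\epsilon\langle e_k,1|\big)+\epsilon^2\big(\Pi-|e_k\rangle\langle e_k|\big)\otimes|0\rangle\langle0| .
$$

Take $B=Z$ and $B'=X$. On $\mathrm{span}\{|0\rangle,|e_k\rangle\}$ take $A,A'=\cos\gamma\,Z\pm\sin\gamma\,X$, and on its orthogonal complement take $A=A'=1$.

In the complementary block the partner is in $|0\rangle$, so the CHSH value there is exactly $2$. The remaining block has weight $1+\epsilon^2$. Its unnormalized correlators are $\langle ZZ\rangle=1+(2\ell-1)\epsilon^2$ and $\langle XX\rangle=2\epsilon\sqrt\ell$. With the best $\gamma$ it contributes $2\sqrt{\langle ZZ\rangle^2+\langle XX\rangle^2}$. Finally,

$$
\langle ZZ\rangle^2+\langle XX\rangle^2-(1+\epsilon^2)^2=4(2\ell-1)\epsilon^2+O(\epsilon^4),
$$

which is positive for small $\epsilon\neq0$. $\square$

A single qutrit can thus violate CHSH with three partners, whereas a qubit can do so with only one [8].

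## VI. Symmetric extension of qudit states

Theorem 3 shows that the criterion of Ref. [4] cannot be applied to the CGLMP inequality for any $d\ge3$. The conclusion sought there is nevertheless true, by an argument of Terhal, Doherty and Schwab [14].

Given an extension $\rho_{ABB'}$, measure $B_1$ on $B$ and $B_2$ on $B'$. Regard the pair of results as a hidden variable, and let the first party answer according to its conditional state. This is a local model for $\rho_{AB}$. Hence any CGLMP violation excludes a symmetric extension, in every dimension. Our examples are consistent with this, because their two reduced states are different.

The CHSH test of Ref. [4] can also be strengthened. Let $A$ be a qubit and let $B$ have any finite dimension. Write $\rho_B=\sum_m\lambda_m|m\rangle\langle m|$ and $X_i=\mathrm{tr}_A[(\sigma_i\otimes1)\rho_{AB}]$. Define the real symmetric $3\times3$ matrix

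$$
\Gamma_{ij}=\sum_{\lambda_m+\lambda_n>0}\frac{2\langle m|X_i|n\rangle\langle n|X_j|m\rangle}{\lambda_m+\lambda_n},
$$

and let $g(\rho_{AB})$ be the sum of its two largest eigenvalues. The next proof combines the optimal quadratic estimator [15] with the anticommutation method of Ref. [16].

**Theorem 5:** If $A$ is a qubit, then $g(\rho_{AB})+g(\rho_{AC})\le2$. In particular, $g(\rho_{AB})>1$ excludes a symmetric extension. Every state that violates the CHSH inequality has $g>1$.

**Proof:** For a unit vector $u\in\mathbb R^3$, put $\sigma_u=u\cdot\sigma$. Since $-\rho_B\le X_i\le\rho_B$, the entries of $X_i$ with $\lambda_m=\lambda_n=0$ vanish. Completing the square in each entry of a Hermitian operator $K$ on $B$ gives

$$
u^T\Gamma u=\max_K\big(2\langle\sigma_u\otimes K\rangle-\langle K^2\rangle\big). \tag{6}
$$

Let $u\perp v$, let $K'$ be Hermitian on $C$, and put $M=\sigma_uK+\sigma_vK'$. The two terms anticommute, so $M^2=K^2+K'^2$. Then $\langle(1-M)^2\rangle\ge0$ and Eq. (6) give

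$$
u^T\Gamma^{AB}u+v^T\Gamma^{AC}v\le1 . \tag{7}
$$

The planes spanned by the top two eigenvectors of $\Gamma^{AB}$ and of $\Gamma^{AC}$ share a unit vector $w$. Complete it to orthonormal bases $(w,w_B)$ and $(w,w_C)$ of these planes. Adding Eq. (7) for $(u,v)=(w,w_C)$ and for $(w_B,w)$ proves the first claim. Applying that claim to an extension $\rho_{ABB'}$ proves the second.

A CHSH violation requires both qubit observables to differ from $\pm1$. Thus $A+A'=2\cos\gamma\,\sigma_u$ and $A-A'=2\sin\gamma\,\sigma_v$ with $u\perp v$. Taking $K$ proportional to $B$ in Eq. (6) gives $\langle\sigma_uB\rangle^2\le u^T\Gamma u$, and similarly for $v$ and $B'$. The CHSH value is therefore at most $2\sqrt g$. $\square$

This recovers the qubit monogamy of Ref. [8], but the test is strictly stronger than CHSH. Consider the qubit-qutrit state

$$p|\Phi^+\rangle\langle\Phi^+|+(1-p)\tfrac{I}{2}\otimes|2\rangle\langle2|,\qquad |\Phi^+\rangle=\tfrac1{\sqrt2}(|00\rangle+|11\rangle).$$

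It has $\Gamma=pI$, so Theorem 5 excludes an extension for $p>1/2$. This threshold is exact. For $p\le1/2$, an extension is obtained by sending the entangled partner to $B$ or to $B'$, each with probability $p$, and placing the unused systems in $|2\rangle$. By contrast, CHSH is violated only for $p>1/\sqrt2$.

For two qudits, the test can be applied after any filter from $A$ onto a qubit. It then detects every CHSH violation. Indeed, two $\pm1$ observables split into common blocks of dimension at most two, and some two-dimensional block must carry a violation.

## VII. Discussion

When each pair chooses its own measurements, monogamy of the CGLMP inequality holds only for qubits. It fails already for three qutrits with the Fourier measurements for which it was conjectured. It also fails in every higher dimension, and the number of nonlocal partners is unbounded as $d$ grows. Bell tests of symmetric extendibility survive because they need only the weaker notion of monogamy in which the shared party keeps its settings fixed.

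We have not determined the largest simultaneous violation, nor whether all three pairs of qutrits can violate the inequality with Fourier measurements. The bound $2d-3$ in Theorem 4 is optimal for $d=2$, and we do not know whether it is optimal for larger $d$.

## Appendix A: Dimensions four and five

In the circulant frame, consider unnormalized states

$$
\psi=\sum_{b,k,m}\alpha_m(k)\,|b+k,\ b,\ b+m\rangle ,\qquad\alpha_m\in\mathbb C^d .
$$

We drop the common factor $d$ from all inner products. The relevant operations act as follows.

- The operator $K=[\hat a-\hat b]$ multiplies $\alpha_m(k)$ by $k$.
- A circulant on $A$ acts on each $\alpha_m$ separately.
- The shift $T=S^{-1}$ on $B$ acts as $(T\psi)_m=S\alpha_{m-1}$.
- Exchanging $B$ with $C$ and applying a circulant $U$ to $A$ gives

$$
\alpha'_{-m}=S^{-m}U\alpha_m . \tag{A1}
$$

For $A_x$ and $B_y$, use $e^{i\epsilon H_x}$ and $e^{i\epsilon G_y}$ with Hermitian circulant generators. Shift the outcomes of $A_2$ and $B_2$ by $\beta=\lfloor(d-1)/2\rfloor$. Then

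$$
W(\epsilon)=\sum_{x,y}e^{-i\epsilon(H_x+G_y)}f_{xy}\,e^{i\epsilon(H_x+G_y)},
$$

where $f_{11}=f_{22}=K$, $f_{12}=[\beta-K]$ and $f_{21}=[d-1-\beta-K]$.

Suppose every $\alpha_m$ is supported on $0\le k\le\beta$. Then $\psi$ is an eigenvector of every sum $f_{x1}+f_{x2}$ and $f_{1y}+f_{2y}$, and $W(0)\psi=(d-1)\psi$. The first-order term therefore vanishes, and

$$
\langle\psi|W(\epsilon)|\psi\rangle=(d-1)\|\psi\|^2+w\epsilon^2+O(\epsilon^3),
$$

$$
w=-\frac12\sum_{x,y}\big\langle[H_x+G_y,[H_x+G_y,f_{xy}]]\big\rangle .
$$

Brackets containing a comma are commutators. It suffices to make $w$ negative.

We use two identities for Hermitian $X,Y,f$ and a projector $\Pi$ with $\Pi\psi=0$:

$$
\langle[X,[Y,f]]\rangle=2\,\mathrm{Re}\langle X\psi,[Y,f]\psi\rangle,\qquad
\langle[X,[Y,\Pi]]\rangle=-2\,\mathrm{Re}\langle\Pi X\psi,\Pi Y\psi\rangle .
$$

**The case $d=4$.** Take

$$\alpha_0=(10,-5,0,0),\qquad\alpha_2=(1,2,0,0),\qquad\alpha_1=\alpha_3=0.$$

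Set $H_1=G_2=0$, $H_2=H=S+S^{-1}+2S^2$ and $G_1=G=T^2$. Let $\Pi$ project onto $K=3$. Then $f_{21}=2-K+4\Pi$ and $[G,K]\psi=-2G\psi$, so

$$
w=4\|\Pi(H+G)\psi\|^2-4\,\mathrm{Re}\langle H\psi,G\psi\rangle .
$$

The nonzero components are:

| $m$ | $H\psi$ | $G\psi$ |
|---|---|---|
| 0 | $(-5,10,15,0)$ | $(0,0,1,2)$ |
| 2 | $(2,1,4,5)$ | $(0,0,10,-5)$ |

Thus $w=4\cdot4-4\cdot30<0$, and $\rho_{AB}$ violates the inequality.

For $\rho_{AC}$, use $U=(2S-1)(2-S)^{-1}$. It is unitary because $|2z-1|=|2-z|$ for $|z|=1$. We have $\alpha_0=5(2-S)|0\rangle$ and $\alpha_2=(1+2S)|0\rangle$. Also $4S^2-1=S^2(2+S)(2-S)$, since $S^4=1$. Equation (A1) therefore gives

$$\alpha'_0=(-5,10,0,0),\qquad\alpha'_2=(2,1,0,0).$$

Hence $\alpha'_m(k)=\alpha_{-m}(1-k)$. This is the original state after reflecting all three qudits and shifting $A$. By Sec. II A, both pairs have the same value of $\mathcal B_{\rm CGLMP}$.

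**The case $d=5$.** Take $\alpha_1=\alpha_4=0$ and

$$
\alpha_0=(2,0,-2,0,0),\qquad\alpha_2=-i(2,2,1,0,0),\qquad\alpha_3=i(1,2,2,0,0).
$$

Set $H_1=-H_2=H$ and $G_1=-G_2=G$, where

$$
H=2i(S-S^{-1})-4i(S^2-S^{-2}),\qquad G=T^2+T^{-2}.
$$

Let $\Pi$ project onto $K\in\{3,4\}$. Then $f_{11}+f_{12}=2+5\Pi$, and $\Delta=f_{11}-f_{12}$ takes the values $(-2,0,2,-1,1)$ at $K=0,\dots,4$. Hence

$$
w=10\|\Pi H\psi\|^2+10\|\Pi G\psi\|^2-2\langle[H,[G,\Delta]]\rangle .
$$

The values of $\Delta$ give $[G,\Delta]\psi=(5\Pi-4)\tilde G\psi$, where $\tilde G=T^2-T^{-2}$. Since $H\tilde G$ is anti-Hermitian, $\mathrm{Re}\langle H\psi,\tilde G\psi\rangle=0$. Therefore

$$
\frac w{10}=\|\Pi H\psi\|^2+\|\Pi G\psi\|^2-2\,\mathrm{Re}\langle\Pi H\psi,\Pi\tilde G\psi\rangle .
$$

The components at $k=3,4$ are:

| $m$ | $\Pi H\psi$ | $\Pi T^2\psi$ | $\Pi T^{-2}\psi$ |
|---|---|---|---|
| 0 | $(4i,4i)$ | $(2i,2i)$ | $(-2i,-2i)$ |
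| 1 | $0$ | $0$ | $(i,2i)$ |
| 2 | $(2,0)$ | $(0,-2)$ | $0$ |
| 3 | $(0,2)$ | $0$ | $(2,0)$ |
| 4 | $0$ | $(-2i,-i)$ | $0$ |

Thus $w/10=40+18-64<0$, and $\rho_{AB}$ violates the inequality.

For $\rho_{AC}$, use the circulant unitary $U=1-\frac25J$, where $J$ is the all-ones matrix. Then

$$U\alpha_0=\alpha_0,\qquad U\alpha_2=i(0,0,1,2,2),\qquad U\alpha_3=-i(1,0,0,2,2).$$

Equation (A1) gives $\alpha'_m=\alpha_m$ for all $m$. Both pairs again have the same value of $\mathcal B_{\rm CGLMP}$.
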